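# Round and polyhedral tumors in a two-tissue model of Hele-Shaw type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a tumor that invades a living tissue by pressure alone has to become round. The model is the two-species version of the Hele-Shaw tumor growth model: two incompressible tissues fill $\mathbb R^d$, $d\ge2$, share a Darcy pressure, and divide or die at rates that are affine in this pressure. It has no comparison principle. If the tumor is at most as sensitive to pressure as its host, every compactly supported tumor becomes a ball, whose radius we find up to a bounded error, and Huygens' principle governs the large scale motion of arbitrary data. If the tumor is more sensitive, both statements fail. Every polytope circumscribed about the ball along a fine enough net of directions is then a limit shape, and the corresponding tumor outruns the planar front in all but finitely many directions. The proofs use the dissipation of a transport-growth gradient flow, a Kelvin reflection, and a construction backward in time.

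## 1 Introduction

### 1.1 Motivation

A tumor has to displace a tissue which is itself alive. Basan et al. [3] proposed that this competition is decided by *homeostatic pressures*, the pressures at which division and death balance. In the simplest continuum description, the tumor has density $\rho\in[0,1]$, the host has density $1-\rho$, and both follow Darcy's law:

$$
\begin{cases}
\partial_t\rho-\nabla\cdot(\rho\nabla p)=b_1(1-p)\,\rho,\\
\partial_t(1-\rho)-\nabla\cdot((1-\rho)\nabla p)=-b_2\,p\,(1-\rho)
\end{cases}
\qquad\text{in }\mathbb R^d .
\tag{1.1}
$$

The homeostatic pressures of the tumor and the host are $1$ and $0$. Any pair with the same order reduces to this one by an affine change of $p$ and a rescaling of time. The constants $b_1,b_2>0$ are the sensitivities of the two tissues to pressure.

Di Marino and Chizat [10] proved that the one-species model of Perthame, Quirós and Vázquez [19], with an affine growth rate, is the gradient flow of minus the mass under a density constraint, for the optimal transport-growth metric. Formally, (1.1) is the gradient flow of the same functional for two species, when moving species $i$ with velocity $v_i$ and growth rate $g_i$ costs $\int(|v_i|^2+g_i^2/b_i)\rho_i$. The model of [10] corresponds to $b_1=4$ and $b_2=\infty$, a host that is removed at no cost.

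The first things one wants to know about such a model are the speed and the shape of the invasion. For one species, a tumor can be squeezed between two spherical solutions [19]. For two species this argument is lost: a growing piece of tumor pushes its neighbors backwards, so solutions are not ordered.

Our purpose is to decide, for all values of the parameters, whether tumors must become round. The answer depends only on the sign of $b_1-b_2$.

- If $b_1\le b_2$, the system spreads like a scalar reaction-diffusion equation, for arbitrary mixed or segregated data.
- If $b_1>b_2$, there is no universal limit shape and no universal invasion speed, although the medium is homogeneous and isotropic.

### 1.2 Background and main result

Adding the two equations of (1.1) gives

$$
(-\Delta+b_\rho)\,p=b_1\rho,\qquad b_\rho:=b_1\rho+b_2(1-\rho).
\tag{1.2}
$$

For measurable $\rho:\mathbb R^d\to[0,1]$, this has a unique bounded solution $p_\rho$, and $0\le p_\rho\le1$. A *solution* of (1.1) is a weakly-$*$ continuous curve $t\mapsto\rho_t$ of such functions that satisfies (1.1) in distributions with $p=p_{\rho_t}$. We write $\alpha(p):=b_1(1-p)+b_2p$. The following standard facts are proved in the appendix.

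**Proposition 1.1.** *Every measurable $\rho_0:\mathbb R^d\to[0,1]$ is the initial value of a unique solution, defined for $t\in\mathbb R$. The field $-\nabla p$ is bounded, continuous and log-Lipschitz in space. Along its flow $X_t$,*

$$
\tfrac{d}{dt}\rho_t(X_t)=\big[\rho(1-\rho)\alpha(p)\big](t,X_t).
\tag{1.3}
$$

*In particular $\operatorname{supp}\rho_t=X_t(\operatorname{supp}\rho_0)$. Weak-$*$ limits of solutions are solutions.*

Set

$$
k_i:=\sqrt{b_i},\qquad c:=\frac{k_1k_2}{k_1+k_2},\qquad
\gamma:=\frac{k_2-k_1}{2(k_1+k_2)},\qquad
R(t):=ct-\frac{d-1}{2}\Big(\frac1{k_1}-\frac1{k_2}\Big)\log t .
$$

A tumor filling a half-space advances at speed $c$.

**Definition 1.2 (Huygens' principle).** Let $\rho^\varepsilon$ be solutions and $u^\varepsilon_t(x):=\rho^\varepsilon_{t/\varepsilon}(x/\varepsilon)$. Assume that, as $\varepsilon\to0$, $u_0^\varepsilon$ converges weakly-$*$ to some $u_0\neq0$ with support $E$, and that $\operatorname{supp}u_0^\varepsilon\subset E+B_{o(1)}$. We say that *Huygens' principle holds* if for every such family and every $t>0$,

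$$
u^\varepsilon_t\to\mathbf 1_{\{\operatorname{dist}(\cdot,E)<ct\}}\quad\text{in }L^1_{\rm loc}(\mathbb R^d).
$$

**Definition 1.3 (Nets).** A set $\Sigma$ of unit vectors is a *$\delta$-net* if its points are at mutual distance at least $\delta$ and every unit vector is within distance $\delta$ of $\Sigma$. It defines the polytope $P_\Sigma:=\{x:\theta\cdot x\le1\ \text{for all }\theta\in\Sigma\}$, which is circumscribed about the unit ball.

**Main Theorem.** *Let $d\ge2$ and $b_1,b_2>0$.*

1. *For every compactly supported $\rho_0\neq0$ there is $C$ such that $\int\rho_t\ge|B_{R(t)-C}|$ for large $t$.*

2. *If $b_1\le b_2$, then for every such $\rho_0$ there is $C$ such that, for large $t$,*
$$
\operatorname{supp}\rho_t\subset B_{R(t)+C}\qquad\text{and}\qquad\|\rho_t-\mathbf 1_{B_{R(t)}}\|_{L^1}\le C\,t^{d-1}.
$$
*Moreover, Huygens' principle holds.*

3. *If $b_1>b_2$, there is $\delta_0>0$ with the following property. For every $\delta$-net $\Sigma$ with $\delta\le\delta_0$, there are a constant $C$ and a solution $\rho_t=\mathbf 1_{A_t}$, $t\ge0$, such that each $A_t$ is a bounded star-shaped $C^{1,1/2}$ domain and*
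$$
ct\,P_\Sigma\subset A_t\subset(ct+C)\,P_\Sigma .
$$
*Moreover, Huygens' principle fails.*

*Thus all compactly supported tumors become round if and only if $b_1\le b_2$.*

In the plane, part 3 produces every regular polygon with sufficiently many sides. In a direction $\omega\notin\Sigma$, the tumor of part 3 advances at speed $c/\max_{\theta\in\Sigma}\theta\cdot\omega>c$.

**Remark 1.4.** For segregated data the theorem also covers viscous tissues. Suppose that the velocity is $-\nabla w$, with $w-\nu\Delta w=p$. Then $(\rho,w)$ solves (1.1) with $b_i$ replaced by $b_i/(1+\nu b_i)$, and this substitution preserves the order of $b_1$ and $b_2$.

**Remark 1.5.** When $b_1>b_2$, we construct particular solutions. We do not describe the generic ones, for which we only prove the lower bounds of part 1 and Proposition 2.4.

### 1.3 Short informal derivation

A gradient flow decreases its energy at a rate equal to the squared slope. Here this reads

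$$
\frac{d}{dt}\int\rho=\int|\nabla p|^2+b_1\rho(1-p)^2+b_2(1-\rho)p^2 .
$$

The right side dominates a Modica–Mortola functional of $p$, whose surface tension is exactly $c$. So a large tumor gains volume at a rate of at least about $c$ times its perimeter. This gives the lower bounds, with no need for comparison.

The next order decides the shape. A gently curved interface with mean curvature $\mathcal H$ (the sum of the principal curvatures) has normal speed

$$
V\approx c-\gamma\mathcal H .
$$

If $b_1>b_2$, then $\gamma<0$, and a rounded corner moves faster than the flat faces. It can therefore keep up with them. With $\mu=c/(2|\gamma|)$, the sets

$$
\Big\{x:\sum_{\theta\in\Sigma}e^{\mu\theta\cdot x}<e^{\mu ct}\Big\}
$$

follow this law approximately, and stay close to $ctP_\Sigma$. These approximate solutions are unstable forward in time. We therefore solve (1.1) backward from a time $T$, with estimates independent of $T$, and let $T\to\infty$.

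### 1.4 Related work

Fronts driven by a difference of homeostatic pressures were studied by Ranft et al. [21] and Podewitz et al. [20], and the speed $c$ is known from that literature. Closest to our result is the linear stability analysis of Williamson and Salbreux [23]. With equal frictions and no line tension, their criterion for instability of the planar front is $b_1>b_2$. Fingering was simulated in [6]. For a model with diffusive mixing, [8] finds no instability at weak contrast.

Traveling waves for related two-tissue systems were constructed in [4, 7], and the incompressible limit was studied in [5]. Unequal mobilities lead to a different instability, of Saffman–Taylor type [13, 14, 16]. We know of no earlier determination of the limit shape for (1.1) in dimension $d\ge2$.

For scalar reaction-diffusion equations, the analogues of part 2 are classical and rest on the maximum principle [1, 2, 22]. Several of our tools are borrowed. Lemma 2.2 uses the Modica–Mortola inequality [17]. Sums of exponentials were used by Monneau, Roquejoffre and Roussier-Michon [18] to build traveling graphs for forced mean curvature flow. Reversing time to solve an unstable Hele-Shaw problem is an old device, see [9].

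### 1.5 Organization of the paper

Section 2 proves parts 1 and 2 of the theorem, and Section 3 proves part 3. The appendix contains the proofs of Proposition 1.1 and of two technical lemmas.

## 2 Proof of the main result: round tumors

### 2.1 The pressure

From now on, unless stated otherwise, $C$ and $k$ are positive constants depending only on $d,b_1,b_2$. From line to line $C$ may increase and $k$ may decrease. For $z$ in $\mathbb R^d$ or $\mathbb R^{d-1}$, put

$$
\omega_s(z):=|z|^{s+1-d}e^{-k|z|}.
$$

This function is integrable on $\mathbb R^d$ if $s\ge0$, and on $\mathbb R^{d-1}$ if $s>0$.

Let $G_\rho$ be the Green function of $-\Delta+b_\rho$. Let $K$ be the fundamental solution of $-\Delta+b_0$, where $b_0=\min(b_1,b_2)$. We have $0\le G_\rho(x,y)\le K(x-y)$ and $G_\rho(\cdot,y)=K(\cdot-y)-K*[(b_\rho-b_0)G_\rho(\cdot,y)]$. Hence

$$
G_\rho(x,y)\le C\omega_{1/2}(x-y),\qquad|\nabla_xG_\rho(x,y)|\le C\omega_0(x-y).
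\tag{2.1}
$$

Subtracting (1.2) for two densities $\rho$ and $\sigma$ gives

$$
p_\rho(x)-p_\sigma(x)=\int G_\sigma(x,y)\,(\rho-\sigma)(y)\,\alpha(p_\rho(y))\,dy .
\tag{2.2}
$$

For a set $A$, we write $p_A$, $G_A$, $b_A$ for the objects attached to $\mathbf 1_A$.

### 2.2 Spherical solutions

**Lemma 2.1.** *The solution starting from a centered ball is $\mathbf 1_{B_{r(t)}}$, where $r'=V(r)$ for a smooth positive function $V$ with*

$$
V(r)=c-(d-1)\gamma/r+O(r^{-2})\qquad(r\to\infty).
$$

*Consequently $r(t)=R(t)+O(1)$, with a constant depending on $r(0)$.*

*Proof.* For $\rho=\mathbf 1_{B_r}$, the function $1-p$ solves $\Delta f=b_1f$ inside, and $p$ solves $\Delta f=b_2f$ outside. On $\partial B_r$ we therefore have $V=-\partial_rp=\Lambda_1(1-p)=\Lambda_2p$, where, in terms of modified Bessel functions,

$$
\Lambda_1=k_1\frac{I_{d/2}(k_1r)}{I_{d/2-1}(k_1r)}=k_1-\frac{d-1}{2r}+O(r^{-2}),\qquad
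\Lambda_2=k_2\frac{K_{d/2}(k_2r)}{K_{d/2-1}(k_2r)}=k_2+\frac{d-1}{2r}+O(r^{-2}).
$$

Thus $1/V=1/\Lambda_1+1/\Lambda_2$, which gives the expansion. Integrating $dt/dr=1/V$ gives the last claim. ∎

### 2.3 Dissipation and lower bounds

In this subsection $b_1$ and $b_2$ are arbitrary. Define

$$
e:=|\nabla p|^2+b_1\rho(1-p)^2+b_2(1-\rho)p^2,\qquad
\Psi(p):=\frac2c\int_0^p\min\{k_1(1-s),k_2s\}\,ds .
$$

The integrand is a triangle of height $c$ over $[0,1]$, so $\Psi(1)=1$.

**Lemma 2.2.** *Every solution satisfies*

$$
\partial_t\rho=\nabla\cdot((\rho-p)\nabla p)+e,\qquad e\ge c\,|\nabla\Psi(p)|,
$$

*and $|(\rho-p)\nabla p|+|\rho-\Psi(p)|^2+\rho(1-\rho)\le Ce$.*

*Proof.* By (1.2), $\nabla\cdot(p\nabla p)=e-b_1\rho(1-p)$, which gives the identity. Next,

$$
e\ge|\nabla p|^2+\min\{k_1(1-p),k_2p\}^2\ge c|\nabla\Psi(p)| .
$$

For the last estimate, use $\rho(1-s)^2+(1-\rho)s^2=(\rho-s)^2+\rho(1-\rho)$ with $s=p$ and $s=\Psi(p)$. Note that $\Psi(p)\le Cp$ and $1-\Psi(p)\le C(1-p)$. ∎

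**Proposition 2.3 (The ball grows slowest).** *If $\rho$ has compact support and $\int\rho=|B_r|>0$, then $\int e\ge|\partial B_r|V(r)$.*

*Proof.* By (1.2), $p_\rho$ minimizes over $H^1(\mathbb R^d)$ the functional

$$
\mathcal E_\rho(q)=\int|\nabla q|^2+b_1\rho(1-q)^2+b_2(1-\rho)q^2=\int\big(|\nabla q|^2+b_2q^2\big)+b_1\int\rho-\int\rho\,g(q),
$$

where $g(0)=0$ and $g'=2\alpha>0$ on $[0,1]$. Let $p^*$ be the symmetric decreasing rearrangement of $p_\rho$. The bathtub principle gives $\int\rho\,g(p_\rho)\le\int_{B_r}g(p^*)$, and the Pólya–Szegő inequality gives $\int|\nabla p^*|^2\le\int|\nabla p_\rho|^2$ (see [15]). Hence

$$
\int e=\mathcal E_\rho(p_\rho)\ge\mathcal E_{B_r}(p^*)\ge\min\mathcal E_{B_r}.
$$

By Lemma 2.2, the last quantity is the rate $|\partial B_r|V(r)$ at which the spherical solution gains volume. ∎

*Proof of part 1.* Define $r(t)$ by $\int\rho_t=|B_{r(t)}|$. The support stays compact and $p$ decays exponentially, so $\frac d{dt}\int\rho_t=\int e$. Thus $r'\ge V(r)$, and Lemma 2.1 concludes. ∎

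The same dissipation gives one half of Huygens' principle.

**Proposition 2.4.** *In the setting of Definition 1.2, for every $t>0$ we have $u_t^\varepsilon\to1$ in $L^1_{\rm loc}(\{\operatorname{dist}(\cdot,E)<ct\})$.*

*Proof.* Let $p^\varepsilon$, $f^\varepsilon$ and $e^\varepsilon$ denote $p$, $(\rho-p)\nabla p$ and $\varepsilon^{-1}e$ for the solution $\rho^\varepsilon$, evaluated at $(t/\varepsilon,x/\varepsilon)$. Lemma 2.2 becomes

$$
\partial_tu^\varepsilon=\nabla\cdot f^\varepsilon+e^\varepsilon,\qquad e^\varepsilon\ge c|\nabla\Psi(p^\varepsilon)|,\qquad
|f^\varepsilon|+|u^\varepsilon-\Psi(p^\varepsilon)|^2+u^\varepsilon(1-u^\varepsilon)\le C\varepsilon e^\varepsilon .
\tag{2.3}
$$

Testing with $e^{-|x|}$ shows that $e^\varepsilon$ is bounded in $L^1_{\rm loc}([0,\infty)\times\mathbb R^d)$. So the three terms in the last inequality tend to $0$ in that space.

Let $\eta_\ell$ be a spatial mollifier at scale $\ell$. By (2.3), $\eta_\ell*u^\varepsilon$ is bounded in $BV_{\rm loc}$ of space-time for fixed $\ell$. Also $u^\varepsilon-\eta_\ell*u^\varepsilon$ is $O(\ell)+o(1)$ in $L^1_{\rm loc}$. Hence every sequence $\varepsilon\to0$ has a subsequence along which $u^\varepsilon\to\chi$ in $L^1_{\rm loc}$, and $\chi\in\{0,1\}$ almost everywhere.

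For any vector $a$ with $|a|\le1$, (2.3) gives

$$
\partial_tu^\varepsilon-\nabla\cdot f^\varepsilon+c\,a\cdot\nabla\Psi(p^\varepsilon)\ge0 .
$$

Test with $\varphi(x-cta)$, $\varphi\ge0$, and pass to the limit. We get $\chi(t,x)\ge u_0(x-cta)$ for almost every $(t,x)$. Averaging over $a\in B_1$ shows that $\chi(t,x)>0$, and so $\chi(t,x)=1$, almost everywhere in $\{\operatorname{dist}(x,E)<ct\}$.

Finally, fix $t$. For a test function $\varphi\ge0$, (2.3) gives $\int u_t^\varepsilon\varphi\ge\int u^\varepsilon_s\varphi-o(1)$, uniformly in $s\le t$. Averaging over $s$ close to $t$ gives the claim at time $t$. ∎

### 2.4 Balls are barriers when $b_1\le b_2$

**Proposition 2.5.** *Assume $b_1\le b_2$. If $\operatorname{supp}\rho\subset\overline{B_r}$, then $-\partial_rp_\rho\le V(r)$ on $\partial B_r$.*

*Proof.* Let $z=p_{B_r}-p_\rho$. This is a $C^1$ function which decays exponentially, and $z\ge0$ by (2.2). Equation (1.2) gives

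$$
(-\Delta+b_1)z=(1-\rho)\alpha(p_\rho)\ge0\ \text{ in }B_r,\qquad(-\Delta+b_2)z=0\ \text{ outside }B_r .
$$

The Kelvin transform $z^*(x)=(r/|x|)^{d-2}z(r^2x/|x|^2)$ vanishes at the origin and equals $z$ on $\partial B_r$. In $B_r\setminus\{0\}$ it satisfies

$$
(-\Delta+b_1)z^*=\big(b_1-b_2r^4/|x|^4\big)z^*\le0 .
$$

By the maximum principle, $z\ge z^*$ in $B_r$. On $\partial B_r$ it follows that

$$
\partial_rz\le\partial_rz^*=-(d-2)z/r-\partial_rz .
$$

So $\partial_rz\le0$, which is the claim. ∎

*Proof of part 2.* The function $r_+(t)=\max\{|X_t(x)|:x\in\operatorname{supp}\rho_0\}$ is Lipschitz. At a time of differentiability, its derivative is the radial velocity of a maximizing particle. Proposition 2.5 gives $r_+'\le V(r_+)$, and so $r_+(t)\le R(t)+C$ by Lemma 2.1. Together with part 1, this gives the $L^1$ estimate.

We turn to Huygens' principle. Suppose that $\rho=0$ in a ball $B(z,r)$ with $r\ge L$, and let $x\in\partial B(z,r)$. Let $B'$ be the ball of radius $L$ that is externally tangent to $B(z,r)$ at $x$, and let $\sigma=\rho\mathbf 1_{B'}$. By (2.1) and (2.2),

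$$
|\nabla p_\rho(x)-\nabla p_\sigma(x)|\le C\int_{\mathbb R^d\setminus(B'\cup B(z,r))}\omega_0(x-y)\,dy,
$$

which tends to $0$ as $L\to\infty$, uniformly in $r\ge L$. Apply Proposition 2.5 to $\sigma$ and $B'$. Since $V(L)\to c$, the component of $-\nabla p_\rho(x)$ pointing towards $z$ is at most $c+\eta(L)$, where $\eta(L)\to0$.

It follows that $\operatorname{dist}(z,\operatorname{supp}\rho_t)$ decreases at rate at most $c+\eta(L)$ while it exceeds $L$. After rescaling, $u^\varepsilon_t$ vanishes on any given compact subset of $\{\operatorname{dist}(\cdot,E)>ct\}$ for small $\varepsilon$. The set $\{\operatorname{dist}(\cdot,E)=ct\}$ is negligible, so Proposition 2.4 concludes. ∎

## 3 Proof of the main result: polyhedral tumors

Throughout this section $b_1>b_2$.

At a boundary point $x$ of a $C^1$ domain $A$ with outer normal $n$, put

$$
V_A(x)=-n\cdot\nabla p_A(x),\qquad H_A(y)=-n\cdot\nabla_xG_A(x,y).
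$$

We use coordinates $y=(y',y_d)$ *adapted to $x$*: the origin is $x$ and the last axis is $n$. The *cylinder of radius $\ell$* is $\{|y'|<\ell,\ |y_d|<\ell\}$. If $\partial A$ and $\partial D$ pass through $x$ with the same outer normal, (2.2) gives

$$
V_A(x)-V_D(x)=\int H_D\,(\mathbf 1_A-\mathbf 1_D)\,\alpha(p_A)\,dy .
\tag{3.1}
$$

### 3.1 The planar front

Let $\Pi=\{y_d<0\}$. Then

$$
p_\Pi=1-\frac c{k_1}e^{k_1y_d}\ \text{ in }\Pi,\qquad p_\Pi=\frac c{k_2}e^{-k_2y_d}\ \text{ outside }\Pi .
$$

In particular $V_\Pi=c$, $\alpha(p_\Pi(0))=k_1k_2$ and $\partial_d^2p_\Pi(0^+)=ck_2$.

For $\xi\in\mathbb R^{d-1}$ put $\zeta_i=(b_i+|\xi|^2)^{1/2}$. Define a function $j$ on $\mathbb R^{d-1}$ by its Fourier transform

$$
\hat\jmath(\xi)=\frac{\zeta_1-\zeta_2}{2(\zeta_1+\zeta_2)}=\frac1{\pi(b_1-b_2)}\int_{b_2}^{b_1}\frac{\sqrt{(b_1-b)(b-b_2)}}{b+|\xi|^2}\,db .
$$

The second expression is the Stieltjes transform of the semicircle law. It shows that $j$ is a positive mixture of Bessel kernels. Hence **$j$ is strictly positive** and radial, $j\le C\omega_{1/2}$, and $e^{k|y'|}|\nabla j|$ is integrable. Expanding $\hat\jmath$ at $0$ gives

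$$
\frac{k_1k_2}2\int j(y')\,y_1^2\,dy'=|\gamma| .
\tag{3.2}
$$

**Lemma 3.1.** *For $y'\ne0$, we have $|H_\Pi(y)+j(y')|\le C|y_d|\,|y'|^{-d}e^{-k|y'|}$.*

*Proof.* Away from the origin, $(-\Delta+b_\Pi)H_\Pi=0$ and $|H_\Pi|\le C\omega_0$. Interior estimates give $|\nabla H_\Pi|\le C|y|^{-d}e^{-k|y|}$.

For $x_d\le0\le y_d$, the Fourier transform of $G_\Pi$ in the horizontal variable is $e^{\zeta_1x_d-\zeta_2y_d}/(\zeta_1+\zeta_2)$. So for $y_d>0$ the transform of $H_\Pi(\cdot,y_d)$ is $-(\frac12+\hat\jmath)e^{-\zeta_2y_d}$. Letting $y_d\to0$ gives $H_\Pi(y',0)=-j(y')$ for $y'\neq0$. Now integrate $\partial_dH_\Pi$ vertically. ∎

The next lemma is proved in the appendix. Set $m:=c(k_1-k_2)/2>0$.

**Lemma 3.2 (Motion of the interface).**

*(a) Let $A$ be a bounded $C^{1,1/2}$ domain. There is $\tau>0$, depending only on the $C^{1,1/2}$ character of $A$, such that for $|t|\le\tau$ the solution starting from $\mathbf 1_A$ is the indicator of a $C^{1,1/2}$ domain. The map $t\mapsto X_t|_{\partial A}$ is $C^1$ with values in $C^{1,1/2}(\partial A)$.*

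*(b) Let $A=\{y_d<h(y')\}$, where $h$ has compact support and $u=\nabla h$ has small norm $\|u\|$ in $C^{1/2}(\mathbb R^{d-1})$. Let $v(y')=-\nabla p_A(y',h(y'))$. Then, in $C^{1/2}(\mathbb R^{d-1})$,*

$$
\nabla v_d=mu-k_1k_2\,j*u+O(\|u\|^2),\qquad\nabla v_i=O(\|u\|)\quad(i<d).
$$

The term $mu$ amplifies roughness forward in time, and damps it backward in time.

### 3.2 Approximate solutions

Let $\Sigma=\{\theta_i\}$ be a $\delta$-net with $\delta$ small, and let $\mu=c/(2|\gamma|)$. For $|\varepsilon|\le\delta$ define

$$
E_i=e^{\mu\theta_i\cdot x},\qquad Z=\sum_iE_i,\qquad Y=\sum_{i\ne l}\sqrt{E_iE_l},\qquad W=\frac YZ,\qquad F_\varepsilon=\frac1\mu\log(Z+\varepsilon Y).
$$

The weight $W$ is of order one near the edges of the polytope and exponentially small far from them. The term $\varepsilon Y$ will turn approximate solutions into strict barriers. The constants below do not depend on $\delta$, $\varepsilon$ or $\Sigma$. The proof of the following estimates is in the appendix.

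**Lemma 3.3.** *For $|x|\ge\delta^{-2}$, the function $F=F_\varepsilon$ is well defined and:*

*(a) $C^{-1}e^{-C\delta^2|x|}\le W\le C$, $\ |\nabla\log W|\le C\delta$, $\ |F_\varepsilon-F_0|\le C|\varepsilon|W$, and $\ 0\le F_0-\max_i\theta_i\cdot x\le C$.*

*(b) $\big|\nabla F-x/|x|\big|\le C\delta$, and $|D^qF|\le C\delta^qW$ for $q=2,3,4$. With $n=\nabla F/|\nabla F|$, we have $|D^2F(n,n)|\le C\delta^4W$.*

*(c) $1-|\nabla F|^2=\mu^{-1}\Delta F+\varepsilon Q$, where $\delta^2W/8\le Q\le C\delta^2W$.*

Define

$$
D_t^\varepsilon:=\{Z+\varepsilon Y<e^{\mu ct}\}.
$$

These sets decrease as $\varepsilon$ increases. By Lemma 3.3 we can fix $t_0=t_0(\Sigma)$ such that, for $t\ge t_0$, the boundary $\partial D^\varepsilon_t=\{F_\varepsilon=ct\}$ is a smooth radial graph contained in $\{|x|\ge\delta^{-3}\}$. This boundary moves with normal speed

$$
S_\varepsilon:=c/|\nabla F_\varepsilon| .
$$

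We compare $S_\varepsilon$ with the speed prescribed by the pressure.

**Proposition 3.4 (Consistency).** *Let $t\ge t_0$, $D=D^\varepsilon_t$ and $x\in\partial D$. Then*

$$
S_\varepsilon(x)-V_D(x)=\tfrac c2\,\varepsilon Q(x)+O(\delta^4W(x)).
\tag{3.3}
$$

*Moreover, in coordinates adapted to $x$,*

$$
|H_D(y)-H_\Pi(y)|\le C\delta^2\omega_{1/2}(y').
\tag{3.4}
$$

*Proof.* Write $r=|x|$ and $W=W(x)$. By Lemma 3.3 and the implicit function theorem, in the cylinder of radius $r/10$ the set $D$ is $\{y_d<h(y')\}$, where $h(0)=0$, $\nabla h(0)=0$ and

$$
|D^2h|\le C\delta^2,\qquad|D^qh(y')|\le C\delta^qWe^{C\delta|y'|}\quad(q=2,3,4).
\tag{3.5}
$$

In particular,

$$
D\,\triangle\,\Pi\subset\{|z_d|\le C\delta^2|z'|^2\}\cup\{|z|\ge\delta^{-3}/10\}.
\tag{3.6}
$$

The resolvent identity gives

$$
H_D(y)-H_\Pi(y)=-\int H_\Pi(z)\,(b_D-b_\Pi)(z)\,G_D(z,y)\,dz .
$$

By (2.1), the first set in (3.6) contributes at most

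$$
C\delta^2\int|z'|^2\omega_0(z')\,\omega_{1/2}(y'-z')\,dz'\le C\delta^2\omega_{1/2}(y').
$$

The second set contributes at most $C\delta^2e^{-k|y|}$. This proves (3.4). In the same way, (2.2) gives $|p_D-p_\Pi|(y)\le C\delta^2(1+|y|)^2$.

Now apply (3.1) to $D$, with $\Pi$ as the reference set. The exterior of the cylinder contributes $O(e^{-kr})$. This is $O(\delta^4W)$ by Lemma 3.3(a), because $r\ge\delta^{-3}$. Inside the cylinder, for $y_d$ between $0$ and $h(y')$, Lemma 3.1 and the bound on $p_D-p_\Pi$ give

$$
H_\Pi(y)\,\alpha(p_D(y))=-k_1k_2\,j(y')+O\big(\delta^2\omega_{1/2}(y')\big).
$$

Since $|h(y')|\le C\delta^2W|y'|^2e^{C\delta|y'|}$, we obtain

$$
V_D(x)=c-k_1k_2\int_{|y'|<r/10}j\,h\,dy'+O(\delta^4W)=c-|\gamma|\,\Delta h(0)+O(\delta^4W).
$$

In the last step we used Taylor's formula with (3.5), the symmetry of $j$ to remove the cubic term, and (3.2).

By Lemma 3.3(b) and (c),

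$$
-\Delta h(0)=\frac{\Delta F-D^2F(n,n)}{|\nabla F|}=\Delta F+O(\delta^4W),\qquad
S_\varepsilon=c+\frac c{2\mu}\Delta F+\frac c2\varepsilon Q+O(\delta^4W).
$$

Since $c/(2\mu)=|\gamma|$, this proves (3.3). ∎

We now set

$$
\varepsilon=\Lambda\delta^2,\qquad\kappa=M\varepsilon .
$$

We fix $\Lambda\ge1$ so large that (3.3) and $Q\ge\delta^2W/8$ imply

$$
\pm\big(S_{\pm\varepsilon}-V_{D_t^{\pm\varepsilon}}\big)\ge\tfrac c{32}\,\delta^2\varepsilon W\qquad\text{on }\partial D^{\pm\varepsilon}_t .
\tag{3.7}
$$

The large constant $M$ will be chosen later, and then $\delta$ will be taken small depending on $M$. Constants $C$ are independent of $M$. The symbol $o(\cdot)$ refers to $\delta\to0$ with $M$ fixed, uniformly in $\Sigma$, $t$ and $x$.

### 3.3 Comparison and damping near the approximate solutions

Let $\nu=\nabla F_0/|\nabla F_0|$. A bounded $C^{1,1/2}$ domain $A$ is called *admissible at time $t\ge t_0$* if its boundary $\Gamma$ is a radial graph and

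$$
D_t^{\varepsilon}\subset A\subset D_t^{-\varepsilon},
\tag{3.8}
$$

$$
|n-\nu|\le\kappa,\qquad|n(x)-n(y)|\le\kappa\big(|x-y|^{1/2}+|x-y|\big)\qquad\text{on }\Gamma .
\tag{3.9}
$$

In coordinates adapted to any $x\in\Gamma$, such a domain is a subgraph $\{y_d<h(y')\}$ in the cylinder of radius $1/\delta$. Moreover

$$
|\nabla h(y')-\nabla h(z')|\le C\kappa\big(|y'-z'|^{1/2}+|y'-z'|\big).
\tag{3.10}
$$

Admissible domains satisfy a comparison principle, up to an error smaller than the margin in (3.7).

**Lemma 3.5 (Approximate comparison).** *Let $A$ be admissible at time $t$. If $\Gamma$ touches $\partial D$ at $x$, where $D=D_t^{\pm\varepsilon}$, then*

$$
\pm\big(V_A(x)-V_D(x)\big)\le o(\delta^2)\,\varepsilon W(x).
$$

*Proof.* The two normals agree at $x$. By (3.1) and (3.8), the left side is at most $C\int_{A\triangle D}(H_D)_+$.

By Lemma 3.3, $A\triangle D$ lies in the shell $\{|F_0-ct|\le C\varepsilon W\}$. The volume of this shell in a unit ball at distance $\ell$ from $x$ is at most $C\varepsilon W(x)e^{C\delta\ell}$. Since $|H_D|\le C\omega_0$, the exterior of the cylinder of radius $1/\delta$ contributes at most $Ce^{-k/\delta}\varepsilon W(x)$.

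Inside that cylinder, the vertical sections of $A\triangle D$ have length at most $C\varepsilon W(x)$. By (3.5) and (3.10), its points satisfy $|y_d|\le C\kappa(|y'|^{3/2}+|y'|^2)$. Lemma 3.1 and (3.4) then give

$$
H_D(y)\le-j(y')+C\kappa\,\omega_{1/2}(y').
$$

So the cylinder contributes at most

$$
C\varepsilon W(x)\,\kappa\int_{\mathbb R^{d-1}}\big(C\omega_{1/2}-j/\kappa\big)_+\,dy' .
$$

Since $j>0$, the integral tends to $0$ by dominated convergence. As $\kappa=M\Lambda\delta^2$, the lemma follows. ∎

**Lemma 3.6 (Damping).** *Let $A$ be admissible at time $t$, and let $\delta$ be small depending on $M$. Then*

$$
|n-\nu|\le CM^{-1/3}\kappa,\qquad|n(x)-n(y)|\le CM^{-1/3}\kappa\,(1+|x-y|)\qquad\text{on }\Gamma .
\tag{3.11}
$$

*Let $\Gamma$ evolve by (1.1), and let $x,y\in\Gamma$ be two particles at distance $\ell\le1$. Then $N=n(x)-n(y)$ satisfies, at time $t$,*

$$
|\dot N-mN|\le CM^{-1/3}\kappa\,\ell^{1/2},\qquad|\dot\ell|\le o(1)\,\ell .
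\tag{3.12}
$$

*Proof.* Use coordinates adapted to $x$, and let $g(y')=F_0(y',h(y'))-ct$. By (3.8), $|g|\le C\varepsilon$. By (3.10) and Lemma 3.3, the $C^{1/2}$ seminorm of $\nabla g$ on the unit ball is at most $C\kappa$. Hence, for $0<s\le1$,

$$
|n(x)-\nu(x)|\le C|\nabla g(0)|\le C\big(\varepsilon/s+\kappa s^{1/2}\big).
$$

Taking $s=M^{-2/3}$ gives the first bound in (3.11). The second follows because $|\nabla\nu|\le C\delta^2$.

For (3.12), let $L=\delta^{-1/4}$. Multiply $h$ by a standard cutoff, equal to $1$ on $B_L$ and supported in $B_{2L}$. Call the result $\tilde h$, let $u=\nabla\tilde h$, and let $\tilde A=\{y_d<\tilde h\}$. By (3.10) and (3.11),

$$
\|u\|_{C^{1/2}}\le C\kappa L,\qquad|u(y')|\le CM^{-1/3}\kappa\,(1+|y'|).
\tag{3.13}
$$

The sets $A$ and $\tilde A$ coincide in $B_L$. So $q=p_A-p_{\tilde A}$ and $\nabla q$ are $O(e^{-kL})$ in $B_4$, by (2.1) and (2.2). In $B_4$ we have

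$$
(-\Delta+b_A)\nabla q=(b_1-b_2)\,q\,n\,dS_\Gamma .
$$

The Schauder estimate (A.1) of the appendix then shows that $\nabla q$ is $O(e^{-kL})$ in $C^{1,1/2}(\Gamma\cap B_2)$. Therefore Lemma 3.2(b) for $\tilde A$ describes the velocity $v$ of $\Gamma\cap B_2$, with errors $O(\kappa^2L^2)$.

Along a particle, the slope evolves by $\dot u=\nabla v_d-\sum_{i<d}u_i\nabla v_i$. Thus $\dot u=mu-k_1k_2\,j*u+O(\kappa^2L^2)$ in $C^{1/2}$. Since $n=(-u,1)/\sqrt{1+|u|^2}$, we get

$$
\dot n-mn=\big(k_1k_2\,j*u,\,-m\big)+O(\kappa^2L^2)\qquad\text{in }C^{1/2}(\Gamma\cap B_2).
$$

By (3.13), $|\nabla j*u|\le CM^{-1/3}\kappa$ on $B_2$. Also $\kappa^2L^2=o(\kappa)$. This gives the first bound in (3.12). The second holds because $\nabla v=O(\kappa L)=o(1)$. ∎

### 3.4 Construction of the solutions

**Proposition 3.7.** *Let $M$ be large and then $\delta$ small. For every $T>t_0$, the solution equal to $\mathbf 1_{D_T^0}$ at time $T$ is the indicator of an admissible domain $A_t^T$ at every time $t\in[t_0,T]$.*

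*Proof.* At time $T$ we have $n=\nu$, the conditions (3.9) hold strictly, and $\Gamma$ does not touch $\partial D_T^{\pm\varepsilon}$. By Lemma 3.2(a), the solution is admissible for $t<T$ close to $T$.

Let $t_*\ge t_0$ be the infimum of the times $t$ such that it is admissible on $[t,T]$. The $C^{1,1/2}$ character of admissible domains is uniformly controlled on $[t_0,T]$. So Lemma 3.2(a) continues the interface slightly beyond $t_*$, and it is admissible at $t_*$ by continuity. We show that all the conditions hold strictly at $t_*$.

*No contact.* Suppose that $\Gamma_{t_*}$ touches $\partial D_{t_*}^{\pm\varepsilon}$ at $x$. Let $x(s)$ be the particle with $x(t_*)=x$. By (3.8), the function $\pm\big(F_{\pm\varepsilon}(x(s))-cs\big)$ is nonnegative for $s\ge t_*$, and it vanishes at $t_*$. Differentiating gives

$$
\pm\big(V_A(x)-S_{\pm\varepsilon}(x)\big)\ge0 .
$$

On the other hand, (3.7) and Lemma 3.5 give

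$$
\pm\big(V_A(x)-S_{\pm\varepsilon}(x)\big)\le\big(o(1)-\tfrac c{32}\big)\delta^2\varepsilon W(x)<0 .
$$

This is a contradiction.

*The normal.* Consider two particles at distance $\ell<1$ at time $t_*$. Let $t_1$ be the first later time at which their distance is $1$, or $t_1=T$ if there is none. By (3.12), on $[t_*,t_1]$ the quotient $\Theta=|N|/\ell^{1/2}$ satisfies

$$
\dot\Theta\ge\tfrac m2\,\Theta-CM^{-1/3}\kappa .
$$

We have $\Theta(t_1)\le CM^{-1/3}\kappa$. This follows from (3.11) if $t_1<T$, and from $|\nabla\nu|\le C\delta^2$ if $t_1=T$. Integrating backward gives $\Theta(t_*)\le CM^{-1/3}\kappa$.

Pairs at distance at least $1$, and the quantity $|n-\nu|$, are covered by (3.11). Choose $M$ with $CM^{-1/3}\le\frac12$. Then (3.9) holds at $t_*$ with $\kappa/2$ in place of $\kappa$.

The normal is uniformly transverse to the rays from the origin, so being a radial graph is also an open condition. Admissibility therefore persists slightly before $t_*$, unless $t_*=t_0$. Hence $t_*=t_0$. ∎

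*Proof of part 3.* On bounded time intervals, the radial functions of the domains $A_t^T$ are bounded in $C^{1,1/2}$ and Lipschitz in time, uniformly in $T$. Along a sequence $T\to\infty$ they converge to those of admissible domains $A_t$, $t\ge t_0$. By Proposition 1.1, $\mathbf 1_{A_t}$ is a solution.

By (3.8) and Lemma 3.3(a),

$$
\Big|\max_{\theta\in\Sigma}\theta\cdot x-ct\Big|\le C\qquad\text{on }\partial A_t .
$$

Since $A_t$ is star-shaped, this gives $(ct-C)P_\Sigma\subset A_t\subset(ct+C)P_\Sigma$. Shifting the origin of time gives the stated inclusions.

Finally, take $\rho^\varepsilon_t=\mathbf 1_{A_{t+1/\varepsilon}}$ in Definition 1.2, where $\varepsilon$ is again the scaling parameter. Then $E=cP_\Sigma$, and $u_t^\varepsilon$ converges to the indicator of $c(1+t)P_\Sigma$. This convex set is strictly larger than $cP_\Sigma+\overline{B_{ct}}$, so Huygens' principle fails. ∎

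## A Appendix

### A.1 Well-posedness

*Proof of Proposition 1.1.* The functions $p_\rho$ and $\Delta p_\rho$ are uniformly bounded. So $\nabla p_\rho$ is bounded, log-Lipschitz, and bounded in $W^{1,q}_{\rm loc}$ for all $q<\infty$, uniformly in $\rho$. Since (1.2) is affine in $\rho$, weak-$*$ convergence of $\rho$ implies $C^1_{\rm loc}$ convergence of $p_\rho$. This proves the statement on limits and the continuity of $\nabla p$.

The flow $X_t$ is well defined, and its Jacobian is bounded above and below on bounded time intervals. Uniqueness for the linear continuity equation [11] gives

$$
\rho_t\,dx=(X_t)_\#\big(e^{a_t}\rho_0\,dx\big),\qquad a_t=\int_0^tb_1\big(1-p(s,X_s)\big)\,ds,
$$

and (1.3) follows.

For existence, freeze the pressure on time steps of length $\tau$ and define $\rho$ by (1.3), which preserves $[0,1]$ in both directions of time. The flows, their inverses and the integrals $\int_0^t\alpha(p(s,X_s))\,ds$ are equicontinuous, and the Jacobians are uniformly bounded above and below. So a subsequence of the densities converges in $C([-T,T];L^1_{\rm loc})$ as $\tau\to0$, and the limit is a solution.

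For uniqueness we follow Yudovich [24]. Let $\rho$ and $\sigma$ be two solutions with the same datum, with associated functions $(X,a)$ and $(\tilde X,\tilde a)$. Put $\eta=\|X_t-\tilde X_t\|_\infty+\|a_t-\tilde a_t\|_\infty$ and $f=K*\big((\rho-\sigma)\alpha(p_\rho)\big)$. For small $\eta$, the usual kernel estimate gives

$$
\int|\nabla K(x-X_t(z))-\nabla K(x-\tilde X_t(z))|\,dz\le C\eta|\log\eta|,
$$

and the same bound holds for $K$. Writing $f$ in Lagrangian variables, we get $\|f\|_{W^{1,\infty}}\le C\eta|\log\eta|$. Since $p_\rho-p_\sigma=f-G_\sigma[(b_\sigma-b_0)f]$, the same bound holds for $p_\rho-p_\sigma$. Osgood's lemma gives $\eta=0$. ∎

### A.2 Technical lemmas

We use the Schauder estimate for transmission problems [12, Theorem 1.2], in its local form. Let $\Gamma$ be a $C^{1,1/2}$ graph dividing $B_4$ into two parts. Let $w\in H^1(B_4)$ be a bounded solution of

$$
-\Delta w=\nabla\cdot f+g+\varphi\,dS_\Gamma,
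$$

where $f$ is $C^{1/2}$ on each side of $\Gamma$. Then $w$ is $C^{1,1/2}$ up to $\Gamma$ on each side in $B_2$. With norms taken separately on the two sides,

$$
\|w\|_{C^{1,1/2}(B_2)}\le C\big(\|w\|_\infty+\|f\|_{C^{1/2}}+\|g\|_\infty+\|\varphi\|_{C^{1/2}(\Gamma)}\big).
\tag{A.1}
$$

Here $C$ depends only on $d$ and the $C^{1,1/2}$ character of $\Gamma$.

*Proof of Lemma 3.2.* Let $A_0$ be a bounded $C^{1,1/2}$ domain or the half-space $\Pi$, with boundary $\Gamma$ and normal $n$. Let $\mathcal X$ be the space of continuous functions on $\mathbb R^d$ with finite $C^{1,1/2}$ norm on each side of $\Gamma$. Let $\mathcal Y$ be the space of right-hand sides $\nabla\cdot f+g+\varphi\,dS_\Gamma$ as above, with global norms. By (2.1) and (A.1), the operator $-\Delta+b_{A_0}$ has a bounded inverse $\mathcal Y\to\mathcal X$.

Let $\Phi$ be a diffeomorphism of $\mathbb R^d$ with $D\Phi-I$ small in $C^{1/2}$, and let $p=p_{\Phi(A_0)}$. Differentiating (1.2) gives

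$$
(-\Delta+b_{\Phi(A_0)})\nabla p=-\alpha(p)\,n\,dS\quad\text{(surface measure and normal of }\Phi(\Gamma)).
$$

Put $J=\det D\Phi$, $\tilde p=p\circ\Phi$ and $w=(\nabla p)\circ\Phi$. Define

$$
\mathcal L=-\nabla\cdot\big(J\,D\Phi^{-1}D\Phi^{-T}\,\nabla\big)+Jb_{A_0}.
$$

A change of variables yields

$$
\mathcal L\tilde p=Jb_1\mathbf 1_{A_0},\qquad\mathcal Lw=-\alpha(\tilde p)\,(\operatorname{cof}D\Phi)\,n\,dS_\Gamma .
\tag{A.2}
$$

Bounded weak solutions of these equations are unique. The operator $\mathcal L:\mathcal X\to\mathcal Y$ is a small perturbation of $-\Delta+b_{A_0}$ and depends analytically on $D\Phi$. By a Neumann series, $(\tilde p,w)\in\mathcal X^{1+d}$ is an analytic function of $D\Phi\in C^{1/2}$ near $I$.

(a) Take $A_0=A$. Let $\mathsf E:C^{1,1/2}(\Gamma)\to C^{1,1/2}(\mathbb R^d)$ be a bounded linear extension operator, and put $\Phi=\mathrm{id}+\mathsf E\psi$ for small vector fields $\psi$ on $\Gamma$. Then $\dot\psi=-w|_\Gamma$, $\psi(0)=0$, is an ordinary differential equation in $C^{1,1/2}(\Gamma;\mathbb R^d)$ with a Lipschitz right-hand side. Its bounds depend only on the character of $A$.

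The solution defines domains $A_t=\Phi_t(A)$ whose boundary points move with velocity $-\nabla p_{A_t}$. Trajectories of this field are unique, so its flow maps $A$ onto $A_t$. Hence $\mathbf 1_{A_t}$ is the solution of (1.1).

(b) Take $A_0=\Pi$ and $\Phi(y)=(y',y_d+h(y'))$. Then $J=1$, $(\operatorname{cof}D\Phi)n=(-u,1)$ and $v=-w(\cdot,0)$. In $\mathcal X$ we have

$$
\tilde p=p_\Pi+O(\|u\|),\qquad w_d=\partial_dp_\Pi+O(\|u\|),\qquad w_i=O(\|u\|)\quad(i<d).
$$

The last bound is the second claim. Inserting these estimates in (A.2) gives, for $i<d$,

$$
(-\Delta+b_\Pi)w_i=k_1k_2\,u_i\,dS_\Gamma+O(\|u\|^2)\quad\text{in }\mathcal Y .
$$

For $y_d>0$, the solution with source $u_i\,dS_\Gamma$ has Fourier transform $e^{-\zeta_2y_d}\hat u_i/(\zeta_1+\zeta_2)$. Since $\zeta_2/(\zeta_1+\zeta_2)=\frac12-\hat\jmath$,

$$
\partial_dw_i(\cdot,0^+)=-k_1k_2\big(\tfrac12u_i-j*u_i\big)+O(\|u\|^2).
$$

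The symmetry of $D^2p$ reads $\partial_iw_d=\partial_dw_i+u_i\,\partial_dw_d$ in $\{y_d>0\}$. Also $\partial_dw_d(\cdot,0^+)=ck_2+O(\|u\|)$. Therefore

$$
\partial_iv_d=\big(\tfrac12k_1k_2-ck_2\big)u_i-k_1k_2\,j*u_i+O(\|u\|^2),
$$

and $\frac12k_1k_2-ck_2=m$. ∎

*Proof of Lemma 3.3.* Fix $x$ with $r=|x|\ge\delta^{-2}$, and let $\hat x=x/r$. Number the net so that $E_1\ge E_2\ge\cdots$ at $x$. We have

$$
E_i=e^{\mu r}e^{-\mu r|\theta_i-\hat x|^2/2}.
$$

By density, $|\theta_1-\hat x|\le\delta$. Applying density to a unit vector at distance $2\delta$ from $\theta_1$ gives $|\theta_2-\hat x|\le4\delta$.

Put $\ell_i=1+|\theta_i-\hat x|/\delta$. By separation, at most $C\ell^{d-1}$ indices satisfy $\ell_i\le\ell$. Since $r\delta^2\ge1$, it follows that

$$
\sum_{i\ge2}\ell_i^4\sqrt{E_i}\le C\sqrt{E_2}.
\tag{A.3}
$$

Thus $Z$ is comparable to $E_1$, and $W$ is comparable to $\sqrt{E_2/E_1}\in[e^{-4\mu\delta^2r},1]$. In particular $Z/2\le Z+\varepsilon Y\le2Z$ for small $\delta$.

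By (A.3), both $\nabla\log Y$ and $\nabla\log Z$ are within $C\delta$ of $\mu\theta_1$. Together with $F_\varepsilon-F_0=\mu^{-1}\log(1+\varepsilon W)$, these facts prove (a).

Let $\lambda$ be the signed measure of total mass $1$ that gives weight $E_i/(Z+\varepsilon Y)$ to $\theta_i$, and weight $\varepsilon\sqrt{E_iE_l}/(Z+\varepsilon Y)$ to $(\theta_i+\theta_l)/2$ for each $i\neq l$. Then

$$
F(x+y)=F(x)+\theta_1\cdot y+\frac1\mu\log\int e^{\mu y\cdot(a-\theta_1)}\,d\lambda(a).
$$

By (A.3), $\int|a-\theta_1|^q\,d|\lambda|\le C\delta^qW$ for $1\le q\le4$. The derivatives of the logarithm at $y=0$ are the cumulants of $\lambda$, up to powers of $\mu$. This gives the first two bounds in (b).

For the third bound, note that $|n-\hat x|\le C\delta$. So

$$
|(\theta_i-\theta_1)\cdot n|=\tfrac12\big||\theta_1-n|^2-|\theta_i-n|^2\big|\le C\delta^2\ell_i^2 .
$$

By (A.3), $\int|(a-\theta_1)\cdot n|^q\,d|\lambda|\le C\delta^{2q}W$ for $q=1,2$. Hence $|D^2F(n,n)|\le C\delta^4W$.

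Finally, computing $\Delta e^{\mu F}$ gives

$$
|\nabla F|^2+\mu^{-1}\Delta F=\int|a|^2\,d\lambda=1-\varepsilon Q,\qquad
Q=\frac1{Z+\varepsilon Y}\sum_{i\ne l}\frac{|\theta_i-\theta_l|^2}4\sqrt{E_iE_l}.
$$

The lower bound on $Q$ follows from separation, and the upper bound from (A.3). ∎

## References

[1] D. G. Aronson, H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, *Adv. Math.* 30 (1978).

[2] G. Barles, H. M. Soner, P. E. Souganidis, Front propagation and phase field theory, *SIAM J. Control Optim.* 31 (1993).

[3] M. Basan, T. Risler, J.-F. Joanny, X. Sastre-Garau, J. Prost, Homeostatic competition drives tumor growth and metastasis nucleation, *HFSP J.* 3 (2009).

[4] M. Bertsch, D. Hilhorst, H. Izuhara, M. Mimura, T. Wakasa, Travelling wave solutions of a parabolic-hyperbolic system for contact inhibition of cell-growth, *European J. Appl. Math.* 26 (2015).

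[5] F. Bubba, B. Perthame, C. Pouchol, M. Schmidtchen, Hele-Shaw limit for a system of two reaction-(cross-)diffusion equations for living tissues, *Arch. Ration. Mech. Anal.* 236 (2020).

[6] T. Büscher, A. L. Diez, G. Gompper, J. Elgeti, Instability and fingering of interfaces in growing tissue, arXiv:2003.04601.

[7] J. Campos, C. Pulido, J. Soler, Biomechanical effects on traveling waves at the interface of cell populations, arXiv:2409.12607.

[8] N. Despeignes, L. Sarfati, M. Durand, F. van Wijland, Interface dynamics in tissue invasion, arXiv:2608.08735.

[9] E. DiBenedetto, A. Friedman, The ill-posed Hele-Shaw model and the Stefan problem for supercooled water, *Trans. Amer. Math. Soc.* 282 (1984).

[10] S. Di Marino, L. Chizat, A tumor growth model of Hele-Shaw type as a gradient flow, arXiv:1712.06124.

[11] R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989).

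[12] H. Dong, A simple proof of regularity for $C^{1,\alpha}$ interface transmission problems, arXiv:2004.09365.

[13] C. Falcó, R. M. Crossley, M. Conte, T. Lorenzi, Speed and stability of segregated waves in a pressure-based model of heterogeneous cell populations, arXiv:2609.09043.

[14] I. Kim, J. Tong, Interface dynamics in a two-phase tumor growth model, arXiv:2002.03487.

[15] E. H. Lieb, M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.

[16] T. Lorenzi, A. Lorz, B. Perthame, On interfaces between cell populations with different mobilities, *Kinet. Relat. Models* 10 (2017).

[17] L. Modica, The gradient theory of phase transitions and the minimal interface criterion, *Arch. Ration. Mech. Anal.* 98 (1987).

[18] R. Monneau, J.-M. Roquejoffre, V. Roussier-Michon, Travelling graphs for the forced mean curvature motion in an arbitrary space dimension, *Ann. Sci. Éc. Norm. Supér.* 46 (2013).

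[19] B. Perthame, F. Quirós, J. L. Vázquez, The Hele-Shaw asymptotics for mechanical models of tumor growth, *Arch. Ration. Mech. Anal.* 212 (2014).

[20] N. Podewitz, F. Jülicher, G. Gompper, J. Elgeti, Interface dynamics of competing tissues, *New J. Phys.* 18 (2016).

[21] J. Ranft, M. Aliee, J. Prost, F. Jülicher, J.-F. Joanny, Mechanically driven interface propagation in biological tissues, *New J. Phys.* 16 (2014).

[22] K. Uchiyama, Asymptotic behavior of solutions of reaction-diffusion equations with varying drift coefficients, *Arch. Ration. Mech. Anal.* 90 (1985).

[23] J. J. Williamson, G. Salbreux, Stability and roughness of interfaces in mechanically regulated tissues, *Phys. Rev. Lett.* 121 (2018).

[24] V. I. Yudovich, Non-stationary flow of an ideal incompressible liquid, *USSR Comput. Math. Math. Phys.* 3 (1963).
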